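# A one-step telescoping proof of the Chen–Hou–Mu uniqueness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Hou and Mu prove nonterminating basic hypergeometric transformations by means of a uniqueness theorem: a continuous solution of a suitable linear $q$-difference equation is determined by its value at $0$. We prove this theorem in a few lines, using one telescoping sum and the triangle inequality. The same method recovers their limit formula and gives the exact condition on the limiting coefficients under which the theorem holds.

## 1. The theorem and earlier proofs

Fix $q\in\mathbb C$ with $0<|q|<1$, an integer $d\ge2$, and a disc $D=\{z\in\mathbb C:|z|\le r\}$. Given functions $a_1,\dots,a_d:D\to\mathbb C$, consider the equation

$$
f(z)=a_1(z)f(zq)+a_2(z)f(zq^2)+\dots+a_d(z)f(zq^d),\qquad z\in D. \tag{1}
$$

Write $w_i=a_i(0)$ and $t_j=w_{j+1}+\dots+w_d$.

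**Theorem 1** (Chen, Hou and Mu [3, Theorem 3.1]). *Suppose that, for some $M>0$,*

$$
|a_i(z)-w_i|\le M|z|\qquad(z\in D,\ 1\le i\le d), \tag{2}
$$

*and that*

$$
w_1+\dots+w_d=1,\qquad \theta:=|t_1|+\dots+|t_{d-1}|<1. \tag{3}
$$

*If $f$ and $g$ are continuous solutions of (1) with $f(0)=g(0)$, then $f=g$.*

### What was known

The proof in [3] iterates (1) to obtain

$$
f(z)=\sum_{i=1}^d A_n^{(i)}f(zq^{n+i}), \tag{4}
$$

and then shows that each coefficient $A_n^{(i)}$ converges. For this it introduces an auxiliary polynomial, a rate $p\in(|q|,1)$ and three constants $A,A',B$. It then proves the two estimates

$$
|A_n^{(1)}|\le A\,(-B;p)_n,\qquad |A_n^{(1)}-A_{n-1}^{(1)}|\le A'p^n(-B;p)_n
$$

by simultaneous induction. Chen and Xia [4, §2] treat two particular second-order equations by the same iteration and refer to [3] for the general result. I know of no other published proof of Theorem 1 as stated.

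The theorem can also be approached through the perturbation theory of linear difference equations, for which see Coffman [5], Benzaid and Lutz [2], and Agarwal and Pituk [1]. The shortest such route that I know has four steps:

1. Rewrite (1) as a first-order system using companion matrices.
2. Deduce from (3) that the limiting matrix has $1$ as a simple eigenvalue and all other eigenvalues in the open unit disc.
3. Conclude, from the Jordan form, that its powers are bounded.
4. Bound the products of the perturbed matrices, using an adapted norm or Gronwall's inequality.

When all the functions are holomorphic, one can instead compare Taylor coefficients. That argument does not apply under the hypotheses of Theorem 1.

### What is new

The contribution of this note is the proof in Section 2. It sums the equation for $f-g$ instead of iterating the equation for $f$. The coefficients $A_n^{(i)}$ never appear, so the estimates that make up the original proof are not needed. The proof also needs no matrices, characteristic roots, infinite products or Gronwall inequality, and it relies on no outside result.

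Its two devices are classical. Telescoping against the tail sums $t_j$ is familiar from renewal theory [6], and the $t_j$ also occur in the estimates of [3]. Summing from infinity and absorbing a small tail is standard in asymptotic integration [7].

Sections 3 and 4 are supplements and play no part in the proof of Theorem 1.

## 2. Proof of Theorem 1

Fix $z\in D$ and put

$$
x_n=f(zq^n)-g(zq^n),\qquad m_n=\sup_{k\ge n}|x_k|.
$$

Then $x_n\to0$, so $m_n$ is finite. Since $\sum_i w_i=1$, equation (1) at the point $zq^k$ gives

$$
\sum_{i=1}^d w_i\,(x_k-x_{k+i})=\sum_{i=1}^d\bigl(a_i(zq^k)-w_i\bigr)\,x_{k+i}.
$$

Sum this over all $k\ge n$. The left side telescopes to

$$
\sum_{i=1}^d w_i\,(x_n+\dots+x_{n+i-1})=x_n+t_1x_{n+1}+\dots+t_{d-1}x_{n+d-1}.
$$

By (2), the $k$-th term on the right has modulus at most $dMr|q|^k m_n$. Hence

$$
|x_n|\le\gamma_n m_n,\qquad\text{where}\quad \gamma_n=\theta+\frac{dMr\,|q|^n}{1-|q|}. \tag{5}
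$$

As $\gamma_nm_n$ is nonincreasing in $n$, it follows that $m_n\le\gamma_nm_n$. For large $n$ we have $\gamma_n<1$, so $m_n=0$; that is, $x_k=0$ for all $k\ge n$. Equation (1) now gives $x_{n-1}=0,\dots,x_0=0$ in turn. Thus $f(z)=g(z)$. $\qquad\blacksquare$

## 3. The extensions and the limit formula of [3]

Chen, Hou and Mu remark that continuity can be replaced by the existence of $\lim_n f(zq^n)$, and that the theorem extends to several variables. The proof above covers both remarks without change.

- Continuity was used only to get $x_n\to0$. So two arbitrary solutions agree at $z$ whenever $f(zq^n)-g(zq^n)\to0$.
- The point $z$ may be a vector of parameters, with $|z|$ any norm.

Moreover, (2) can be weakened to $\sum_{k\ge0}\sum_i|a_i(zq^k)-w_i|<\infty$. One replaces the fraction in (5) by the tail $k\ge n$ of this series.

The proof in [3] also yields a limit formula that is not part of the statement of the theorem. We recover it with the same constant $\gamma_n$. The coefficients in (4) are defined by

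$$
A_0^{(i)}=a_i(z),\qquad A_{k+1}^{(i)}=a_i(zq^{k+1})A_k^{(1)}+A_k^{(i+1)}\qquad(1\le i\le d), \tag{6}
$$

where $A_k^{(d+1)}=0$. Identity (4) follows by repeatedly applying (1) to its first term.

**Proposition 2** ([3, proof of Theorem 3.1]). *Under (2) and (3), each $A_k^{(i)}$ converges as $k\to\infty$. Every continuous solution of (1) satisfies*

$$
f(z)=f(0)\sum_{i=1}^d\lim_{k\to\infty}A_k^{(i)}.
$$

*Proof.* Put $u_k=A_k^{(1)}$, $\delta_0=u_0$, and $\delta_k=u_k-u_{k-1}$ for $k\ge1$. Let $V_N=|\delta_0|+\dots+|\delta_N|$, so that $|u_k|\le V_N$ for $k\le N$.

For $k\ge d$, repeated use of (6) gives $u_k=\sum_{i=1}^d a_i(zq^{k+1-i})u_{k-i}$. Subtracting $\sum_i w_iu_{k-i}$ from both sides yields

$$
\delta_k+t_1\delta_{k-1}+\dots+t_{d-1}\delta_{k-d+1}=\sum_{i=1}^d\bigl(a_i(zq^{k+1-i})-w_i\bigr)u_{k-i}.
$$

For $d\le k\le N$ we therefore have

$$
|\delta_k|\le\sum_{j=1}^{d-1}|t_j|\,|\delta_{k-j}|+dMr|q|^{k-d}V_N .
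$$

Fix $n$ with $\gamma_n<1$ and sum over $n+d\le k\le N$. This gives

$$
V_N-V_{n+d-1}\le\gamma_nV_N .
$$

So $V_N$ is bounded, $\sum_k\delta_k$ converges absolutely, and $u_k$ converges. By (6), $A_k^{(i)}$ then converges for $i=d,d-1,\dots,2$ in turn. Passing to the limit in (4) gives the formula. $\qquad\blacksquare$

## 4. The exact condition on the $w_i$

Telescoping $d$ times instead of once shows how far hypothesis (3) can be relaxed. The resulting criterion is the one suggested by the general asymptotic theory [1, 5]; the point here is the elementary proof.

**Theorem 3.** *Let $w_1,\dots,w_d$ be arbitrary complex numbers, and put $P(s)=1-w_1s-\dots-w_ds^d$. The following are equivalent.*

(a) *$P$ has no zero in the open disc $|s|<1$.*

(b) *For all coefficients $a_i$ satisfying (2), any two continuous solutions of (1) that agree at $0$ are equal.*

*Proof.* Assume (a). Then $P(s)=\prod_{j=1}^d(1-\lambda_js)$ with all $|\lambda_j|\le1$, where some $\lambda_j$ may be zero. Define $x_n$ and $m_n$ as in Section 2, and let $S$ be the shift $(Sy)_k=y_{k+1}$. By (1) and (2),

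$$
|(P(S)x)_k|\le dMr\,m_n\,|q|^k\qquad(k\ge n). \tag{7}
$$

Suppose that $y_k\to0$, that $|\lambda|\le1$, and that $|y_k-\lambda y_{k+1}|\le C|q|^k$ for $k\ge n$. Then $|y_k|-|y_{k+1}|\le C|q|^k$, and telescoping gives

$$
|y_k|\le \frac{C|q|^k}{1-|q|}\qquad(k\ge n).
$$

Use this to remove the $d$ factors $1-\lambda_jS$ from (7), one at a time. Each intermediate sequence tends to $0$, being a finite linear combination of shifts of $x$. We obtain

$$
m_n\le\frac{dMr\,|q|^n}{(1-|q|)^d}\,m_n .
$$

So $m_n=0$ for large $n$, and $x_0=0$ as before. This proves (b).

Conversely, suppose that $P(\tau)=0$ with $|\tau|<1$. Then $\tau\ne0$, since $P(0)=1$. Choose a value of $\log\tau$ and put $\alpha=\log\tau/\log|q|$, so that $\operatorname{Re}\alpha>0$. The function $f(z)=|z|^\alpha$, with $f(0)=0$, is continuous and satisfies $f(zq)=\tau f(z)$. It is therefore a nonzero solution of (1) with constant coefficients $a_i\equiv w_i$. It agrees with the zero solution at $0$, so (b) fails. $\qquad\blacksquare$

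Hypothesis (3) implies (a), because it gives $P(s)=(1-s)(1+t_1s+\dots+t_{d-1}s^{d-1})$, and the second factor has modulus at least $1-\theta$ on the unit disc.

Condition (a) is strictly weaker, even when $\sum_i w_i=1$. For example, the recurrence used in [3] for the Sears–Carlitz transformation has

$$
P(s)=(1-s)(1-as/b)(1-as/c).
$$

Here (3) requires $|a/b+a/c|+|a^2/(bc)|<1$, whereas (a) requires only $|a|\le\min(|b|,|c|)$.
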